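\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mF}{\mathbb{F}}

\begin{document}

\title{Generalized Linear Decoding for Compound Channels:\\
an Elementary Moment Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abbe and Zheng showed that when a compound set of discrete memoryless
channels is a finite union of one-sided sets, its capacity is achieved by
maximizing finitely many additive metrics, namely the a posteriori metrics of
the worst channels. Their proof derives a mismatched rate by large deviations,
bounds this rate with the log-sum inequality, and refers to Blackwell, Breiman
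and Thomasian for the existence of one code serving all channels.

This paper gives a shorter and self-contained proof. Since the exponential of
an a posteriori metric has mean at most one, Markov's inequality controls all
the metrics at once. Since the error probability is a polynomial in the channel
with nonnegative coefficients, a single code is obtained in three lines. No
typical sets, divergence minimization or quantization of channels are needed,
and the proof yields an explicit error bound at every block length.
\end{abstract}

\section{Introduction}

Let $S$ be a set of discrete memoryless channels (DMC) from a finite alphabet
$\X$ to a finite alphabet $\Y$. One channel of $S$ is used during the whole
transmission, and the code has to be designed without knowing which. By the
theorem of Blackwell, Breiman and Thomasian \cite{BBT}, the capacity of this
compound channel is
\begin{equation}
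C(S)=\max_P \inf_{W\in S} I(P,W). \label{compound}
\end{equation}

The decoders classically used to reach \eqref{compound}, such as a mixture of
likelihoods \cite{BBT} or maximum mutual information \cite{CK}, have scores
that are not sums over the letters. Csisz\'ar and Narayan \cite{CN} showed that
an additive score suffices for compact convex $S$; see also
\cite[Sec.~2.4.4]{SGSM} for a treatment of this case with i.i.d.\ codes. Abbe
and Zheng \cite{AZ} weakened convexity to a condition they called
\emph{one-sidedness}. Their main result \cite[Theorem~1]{AZ} covers every union
of $K$ one-sided sets, with a decoder that takes the largest of $K$ additive
scores.

The proof in \cite{AZ} has three parts. First, the rate of such a decoder is
expressed as a constrained minimum of divergences. This extends the mismatched
decoding formula of \cite{CN,MKLS}, and a proof by typicality and large
deviations is sketched. Second, this minimum is compared with $C(S)$, using the
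log-sum inequality and one-sidedness. Third, since the first two parts concern
an average over random codes, the reader is referred to the method of
\cite{BBT} for a code that is good on all of $S$. Later papers such as
\cite{AP,MF} quote the theorem, and we know of no other proof of it.

Here we prove the whole theorem, including the third part, from two
observations.
\begin{itemize}
\item For every output word, the exponential of an a posteriori score has mean
at most one over a random codeword. Hence a wrong codeword reaches the score
$t$ in a given metric with probability at most $e^{-t}$, whether or not this
metric has any relation to the true channel. This replaces the rate formula and
its minimization.
\item The error probability of a code is a polynomial in the entries of the
channel, with nonnegative coefficients and polynomially many monomials. Hence
the supremum over channels can be exchanged with the average over codes, at a
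polynomial cost. This replaces the approximation of $S$ by a finite set.
\end{itemize}

The tools are classical, and our contribution is the short route they give to
this theorem. For one known channel, the first observation is Shannon's bound
\cite{Sha}, in the form given by Lomnitz and Feder \cite{LF}. Elkayam and Feder
\cite{EF14,EF26} apply Markov's inequality to a maximum of normalized metrics.
They normalize each metric by its pairwise error probability, which leads to a
different decoder, in general not built from additive scores. Raising a union
bound to a power $\rho$ is Gallager's device \cite{Gal65}, used with mismatched
metrics in \cite{KS}. The second observation adapts Shtarkov's termwise
maximization of likelihoods \cite{Sht}. It plays the role of the finite
approximating families of \cite{BBT,FL}. From \cite{AZ} we keep the decoder,
and the identity that turns one-sidedness into a bound on the mean score.

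The next section fixes the definitions, and Section~\ref{sec:main} contains the
statements and their proofs.

\section{Linear Decoders and One-sided Sets}
\label{sec:formulation}

Logarithms are natural and rates are in nats. We use the following notation.
\begin{itemize}
\item $P$ is a fixed input distribution, and
$$C=\inf_{W\in S} I(P,W).$$
Thus $C=C(S)$ when $P$ is a maximizer in \eqref{compound}. Letters with
$P(a)=0$ are never sent, and we delete them from $\X$.
\item For a channel $W_j$, we write $\mu_j(a,b)=P(a)W_j(b|a)$ for the joint
distribution, $Q_j$ for its output marginal, and $\mu_j^p=P\times Q_j$. So
$I(P,W_j)=D(\mu_j\|\mu_j^p)$. The index $0$ stands for the true channel.
\item For words $x\in\X^n$ and $y\in\Y^n$, and a metric
$d:\X\times\Y\to[-\infty,\infty)$,
\begin{align*}
W^n(y|x)&=\textstyle\prod_{i=1}^n W(y(i)|x(i)),\\
d^n(x,y)&=\textstyle\sum_{i=1}^n d(x(i),y(i)).
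\end{align*}
\end{itemize}
Both definitions below are from \cite{AZ}.

\begin{definition} {\bf Generalized Linear Decoder}\\
Given metrics $d_1,\ldots,d_K$ and a codebook $\Cc=(x_1,\ldots,x_M)$, this
decoder maps $y$ to a message $m$ with the largest score
$\max_k d_k^n(x_m,y)$.
\end{definition}

We count ties as errors, so our bounds hold however ties are resolved. Let
$\mathcal{E}_m$ be the set of $y$ for which some $m'\neq m$ scores at least as
high as $m$. The average error probability over the channel $W$ is
\begin{equation}
P_e(\Cc,W)=\frac1M\sum_{m=1}^M\ \sum_{y\in\mathcal{E}_m}W^n(y|x_m).
\label{pe}
\end{equation}

\begin{definition} {\bf One-sided Set}\\
Let $S_k$ be a set of channels, and let its \emph{worst channel} $W_k$ minimize
$I(P,\cdot)$ over the closure of $S_k$. The set $S_k$ is one-sided if, for all
$W_0\in S_k$,
\begin{equation}
D(\mu_0\|\mu_k^p)\geq D(\mu_0\|\mu_k)+D(\mu_k\|\mu_k^p). \label{onesided}
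\end{equation}
\end{definition}

The a posteriori (MAP) metric of $W_k$ is
\begin{equation}
d_k(a,b)=\log\frac{W_k(b|a)}{Q_k(b)}. \label{map}
\end{equation}

\noindent{\it Remark:} As in \cite{AZ}, where they are subtracted from one
another, the divergences in \eqref{onesided} are understood to be finite. This
is automatic when the metrics are real-valued, as they are defined there. We
also allow $W_k$ to have zero entries, and set $d_k(a,b)=-\infty$ at those
entries.

\section{Linear Decoding for Compound Channels:\\ A Direct Proof}
\label{sec:main}

\subsection{The Results}

From now on $S=\cup_{k=1}^K S_k$, each $S_k$ is one-sided, and the decoder is
the generalized linear decoder with the metrics \eqref{map}. Fix $B\geq1$ such
that every finite value of every $d_k$ lies in $[-B,B]$. For $0\leq R<C$, put
$$\eta=\frac{(C-R)^2}{4B^2}>0 .$$

The hypotheses enter only through the following lemma.

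\begin{lemma}\label{two}
For every $k$,
\begin{align}
\textstyle\sum_{a} P(a)\,e^{d_k(a,b)}&\leq 1 &&\text{for all } b\in\Y,
\label{norm}\\
E_{\mu_0}[d_k]&\geq C &&\text{for all } W_0\in S_k. \label{mean}
\end{align}
\end{lemma}

\begin{proposition}\label{ensemble}
Let $\Cc$ consist of $M\leq e^{nR}+1$ pairwise independent random codewords,
each with i.i.d.\ letters of law $P$. Then for every $W_0\in S$,
$$\mE\,P_e(\Cc,W_0)\leq K e^{-n\eta}.$$
\end{proposition}

\begin{lemma}\label{exchange}
For any random codebook $\Cc$ of length $n$,
$$\mE\sup_{W\in S}P_e(\Cc,W)\leq
(n+1)^{|\X||\Y|}\sup_{W\in S}\mE\,P_e(\Cc,W).$$
\end{lemma}

Together they give the theorem of Abbe and Zheng, with an explicit bound.

\begin{theorem}\label{main}
For every $0\leq R<C$ and every $n\geq1$, there is a codebook $\Cc$ with
$\lceil e^{nR}\rceil$ codewords of length $n$ such that
\begin{equation}
\sup_{W\in S}P_e(\Cc,W)\leq K\,(n+1)^{|\X||\Y|}\,e^{-n\eta}. \label{bound}
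\end{equation}
In particular, when $P$ is a maximizer in \eqref{compound}, the generalized
linear decoder with the MAP metrics of the worst channels achieves the capacity
$C(S)$.
\end{theorem}

\subsection{Proofs: From the Mean Score to a Single Code}

\begin{IEEEproof}[Proof of Lemma \ref{two}]
The sum in \eqref{norm} equals $Q_k(b)/Q_k(b)=1$ if $Q_k(b)>0$, and $0$
otherwise. Next, $D(\mu_0\|\mu_k)<\infty$ shows that $d_k=\log(\mu_k/\mu_k^p)$
is finite on the support of $\mu_0$. By \eqref{onesided},
$$E_{\mu_0}[d_k]=D(\mu_0\|\mu_k^p)-D(\mu_0\|\mu_k)\geq I(P,W_k).$$
The last term is at least $C$, since $W_k$ is in the closure of $S$ and
$I(P,\cdot)$ is continuous.
\end{IEEEproof}

\vspace{.2cm}

\begin{IEEEproof}[Proof of Proposition \ref{ensemble}]
Choose $k$ with $W_0\in S_k$. Suppose that $X_m$ is sent and $Y$ is received,
and let $t=d_k^n(X_m,Y)$, which is almost surely finite. The score of $X_m$ is
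at least $t$. An error therefore requires $d_j^n(X_{m'},Y)\geq t$ for one of
the $(M-1)K$ pairs $(m',j)$ with $m'\neq m$.

For such a pair, $X_{m'}$ is independent of $(X_m,Y)$, so \eqref{norm} gives
$$\mE\big[e^{d_j^n(X_{m'},Y)}\,\big|\,X_m,Y\big]
=\prod_{i=1}^n\sum_a P(a)e^{d_j(a,Y(i))}\leq1 .$$
By Markov's inequality and the union bound,
\begin{equation}
\Pr\{\text{error}\mid X_m,Y\}\leq Ke^{nR-t}. \label{markov}
\end{equation}
Let $\rho=(C-R)/(2B^2)$. Since $C\leq B$ by \eqref{mean}, we have
$0<\rho\leq 1/B\leq1$. Then
\begin{align*}
\Pr\{\text{error}\}
&\stackrel{\text{(A)}}{\leq} K^\rho e^{n\rho R}\,
   \big(E_{\mu_0}[e^{-\rho d_k}]\big)^n\\
&\stackrel{\text{(B)}}{\leq} K e^{n\rho R}\,(1-\rho C+\rho^2B^2)^n\\
&\stackrel{\text{(C)}}{\leq} K e^{-n(\rho(C-R)-\rho^2B^2)}=Ke^{-n\eta}.
\end{align*}
In (A) we apply $p\leq p^\rho$ to the probability in \eqref{markov} and take
expectations, the pairs $(X_m(i),Y(i))$ being i.i.d.\ with law $\mu_0$. In (B)
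we use \eqref{mean} and $e^u\leq1+u+u^2$ for $|u|\leq1$, with $u=-\rho d_k$. In
(C) we use $1+u\leq e^u$. Averaging over $m$ ends the proof.
\end{IEEEproof}

\vspace{.2cm}

\begin{IEEEproof}[Proof of Lemma \ref{exchange}]
Each $W^n(y|x)$ is a monomial $W^T=\prod_{a,b}W(b|a)^{T(a,b)}$, with exponents
in $\{0,\ldots,n\}$. There are $N=(n+1)^{|\X||\Y|}$ choices of $T$. The sets
$\mathcal{E}_m$ do not depend on $W$, so \eqref{pe} reads
$P_e(\Cc,W)=\sum_T c_T(\Cc)\,W^T$, with coefficients $c_T(\Cc)\geq0$ that do
not depend on $W$. Hence
\begin{align*}
\mE\sup_{W\in S}P_e(\Cc,W)
&\leq\sum_T \mE[c_T(\Cc)]\,\sup_{W\in S}W^T\\
&=\sum_T\sup_{W\in S}\mE\big[c_T(\Cc)\,W^T\big]\\
&\leq N\sup_{W\in S}\mE\,P_e(\Cc,W),
\end{align*}
because each nonnegative term $c_T(\Cc)W^T$ is at most the whole sum
$P_e(\Cc,W)$.
\end{IEEEproof}

\vspace{.2cm}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
Draw $\lceil e^{nR}\rceil$ independent codewords with i.i.d.\ letters of law
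$P$. By Lemma~\ref{exchange} and Proposition~\ref{ensemble}, \eqref{bound}
holds on average over $\Cc$, and so it holds for some $\Cc$. Its right side
tends to $0$ as $n\to\infty$.
\end{IEEEproof}

\subsection{Discussions}

The proof is now complete, and nothing in this subsection is needed for it.

\subsubsection{Comparison with the original proof}
The argument written out in \cite{AZ} shows that the ensemble average of the
error probability vanishes for each fixed $W_0$. For that conclusion one can
stop at \eqref{markov}, since $t/n$ converges in probability to
$E_{\mu_0}[d_k]\geq C>R$. The power $\rho$ and Lemma~\ref{exchange} supply the
remaining step, a single code for all of $S$. We have used neither the
compactness of $S$ nor the optimality of $P$. The exponent $\eta$ was chosen
for brevity, and we do not claim that it is optimal.

\subsubsection{The single-letter form}
In \cite{AZ} the theorem is reduced to the inequality $D(\mu\|\mu_0^p)\geq C$
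for all $W_0\in S$ and $\mu\in\A$. Here $\A$ consists of the distributions
$\mu$ that have the marginals of $\mu_0$ and satisfy
$\max_j E_\mu[d_j]\geq\max_j E_{\mu_0}[d_j]$. Our proof bypasses this
inequality, but Lemma~\ref{two} implies it as well. Given $\mu\in\A$,
\eqref{mean} provides $j$ with $E_\mu[d_j]\geq C$. By $\log u\leq u-1$ and
\eqref{norm},
\begin{align*}
C-D(\mu\|\mu_0^p)
&\leq E_\mu\Big[\log\frac{e^{d_j}\mu_0^p}{\mu}\Big]\\
&\leq E_{\mu_0^p}[e^{d_j}]-1\leq0 .
\end{align*}
This is a form of the log-sum step of \cite{AZ}.

\subsubsection{MAP and ML metrics}
Abbe and Zheng found by a geometric analysis that the theorem fails for the
likelihood metrics $\log W_k$. The place where our argument breaks for these
metrics is \eqref{norm}, whose left side becomes $Q_k(b)$. The Markov bound for
the pair $(m',j)$ is then multiplied by
$$\prod_{i=1}^n \frac{Q_j(Y(i))}{Q_k(Y(i))},$$
which can be exponentially large when $j\neq k$. Dividing each likelihood by
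its own output distribution removes this factor.

\subsubsection{Structured codes}
Proposition~\ref{ensemble} asks only for pairwise independence, so the standard
coset ensemble \cite[Sec.~6.2]{Gal68} can be used; the relevance of this
property to linear decoders is pointed out in \cite{AP}. Suppose that $P$ is
the image of the uniform distribution on a finite field $\mF_q$ under a map
$\phi:\mF_q\to\X$. Let $\ell=\lfloor nR/\log q\rfloor$, and draw
$G\in\mF_q^{n\times\ell}$ and $v\in\mF_q^n$ uniformly and independently. The
words $Gu+v$, for $u\in\mF_q^\ell$, are uniform and pairwise independent. Hence
\eqref{bound} holds for some codebook $(\phi(Gu+v))_{u}$ with $q^\ell$
codewords, where $\phi$ acts on each letter. This statement concerns the
structure of the encoder, and gives no bound on the cost of decoding.

\section{Conclusion}

The theorem of Abbe and Zheng rests on two properties of the MAP metrics. Every
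metric has exponential moment at most one on a wrong codeword, and some metric
has mean at least $C$ per letter on the transmitted one. Markov's inequality
and a quadratic estimate turn these into an exponentially small average error,
and a count of monomials turns the average into one code for the entire
compound set.

\end{document}
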